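\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{An Elementary Classification of the Regular Polyhedra\\ with a Prime or Twice a Prime Number of Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cunningham and Mixer's classification of the abstract regular polyhedra with $b$ or $2b$ vertices, for $b$ prime, including the flat polyhedra and all small primes. We factor out the core of the group of rotations about a vertex, identify the quotient by means of Sylow's theorems, and then determine its cyclic covers. The proof uses neither the classification of finite simple groups nor that of tight polyhedra, and it needs no computer.
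\end{abstract}

\section{Introduction}

Regular maps on surfaces are often sorted by the number of their vertices or, dually, of their faces. Wilson and Breda d'Azevedo~\cite{WB} found the non-orientable regular maps with a prime number of faces, and Du, Kwak and Nedela~\cite{DKN} found the orientably regular embeddings of simple graphs whose order is a product of two primes. More recently, the classification of finite simple groups has been applied to regular maps with a prime power number of vertices~\cite{DTL} and to those with a primitive action on vertices~\cite{JM}.

This paper concerns abstract regular polyhedra. Cunningham and Mixer~\cite[Theorems 4.3 and 5.6]{CM} determined all of those with $b$ or $2b$ vertices, where $b$ is prime. The answer consists of several infinite families of flat polyhedra, one non-flat polyhedron with $2b$ vertices for each odd $b$, and finitely many further examples with at most ten vertices.

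Their proof takes the flat polyhedra from the classification of tight polyhedra~\cite{CC,CP}. For the others, it passes to a vertex-faithful quotient, bounds the valency using permutation representation graphs, and separates primitive from imprimitive actions. It relies on Burnside's theorem on groups of prime degree, and on a theorem about primitive groups of degree $2b$ that depends on the classification of finite simple groups. The primes $b\le 11$ are settled by computer.

None of these tools is needed here. We work with the \emph{cyclic} group $C$ of rotations about a vertex in place of the dihedral vertex stabilizer. The core of $C$ can be factored out whether or not the polyhedron is flat. After that, apart from one easy bipartite case, distinct conjugates of $C$ intersect trivially. This makes the valency a divisor of $2(b-1)$ or of $2(2b-1)$, and counting Sylow subgroups leaves only the small examples. To put the core back, we mostly have to solve a congruence.

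Several ingredients have appeared before. Reductions of maps with multiple edges, or with unfaithful actions, were studied by Wilson~\cite{W} and by Li and \v{S}ir\'a\v{n}~\cite{LS}, and Lemma~\ref{lem:quotient} combines \cite[Proposition 2.2]{CP} with the quotient criterion \cite[Theorem 2E17]{ARP}. Normalizers of rotations are used in \cite[Proposition 2.9]{CM}, which follows~\cite{WB}. Sylow counts also occur in~\cite{CM}, where they are combined with double transitivity, and Lemma~\ref{lem:rigid} is the argument of \cite[Lemma 3.3]{CM}. The homological method of Lemma~\ref{lem:sphere} is that of Jones and Surowski~\cite{JS}. We prove each of these in the form in which we use it.

Section~\ref{sec:def} sets up the reduction, and Section~\ref{sec:few} describes the covers of the dihedra and of the small polyhedra that will arise. Sections~\ref{sec:prime} and~\ref{sec:twice} treat $b$ and $2b$ vertices, with the classifications stated as Theorems~\ref{thm:prime} and~\ref{thm:twice}. We finish by matching our list with the tables of~\cite{CM}.

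\section{Definitions and Basic Results}
\label{sec:def}

\subsection{Regular polyhedra}

By \cite[Theorem 2E11 and Proposition 2E16]{ARP}, a regular polyhedron $\calP$ may be identified with a \emph{string C-group} $\G=\G(\calP)$. This is a group generated by three distinct involutions $\rho_0,\rho_1,\rho_2$ such that $\rho_0\rho_2=\rho_2\rho_0$ and
\[ F\cap H=\langle\rho_1\rangle, \qquad\text{where } F=\langle\rho_0,\rho_1\rangle,\quad H=\langle\rho_1,\rho_2\rangle . \]
Throughout, we write
\[ \s_1=\rho_0\rho_1,\qquad x=\s_2=\rho_1\rho_2,\qquad y=\rho_0x\rho_0,\qquad C=\langle x\rangle . \]
Then $\rho_0$ interchanges $x$ and $y$, while $\rho_2$ inverts both, and
\begin{equation}\label{eq:xy}
\s_1^2=yx^{-1},\qquad \G=\langle x,y\rangle\langle\rho_0,\rho_2\rangle .
\end{equation}
If $\s_1$ and $x$ have orders $p$ and $q$, then $\calP$ has \emph{type} $\{p,q\}$, and $\G$ is a quotient of the Coxeter group $[p,q]$. A subscript on $\{p,q\}$ records the order of $\rho_0\rho_1\rho_2$.

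The vertices are the right cosets of $H$. Their number $v$ is always finite in this paper, and $|\G:C|=2v$. We allow $q=\infty$, and set $\Z_\infty=\Z$. The intersection condition above is equivalent to $\langle\s_1\rangle\cap H=1$. Hence $p\le v$, and $\calP$ is \emph{flat} when $p=v$.

If $p=2$ or $q=2$, then $\rho_0$ or $\rho_2$ is central and $\G=[p,q]$. So the polyhedra with two vertices are the polyhedra $\{2,q\}$, all others have $p\ge3$, and those with $q=2$ are the \emph{dihedra} $\{v,2\}$.

The dual $\calP^\delta$ has generators $(\rho_2,\rho_1,\rho_0)$, and the Petrial $\calP^\pi$ has generators $(\rho_0\rho_2,\rho_1,\rho_2)$. The Petrials of the tetrahedron and the octahedron are polyhedra, namely the hemi-cube $\{4,3\}_3$ and $\{6,4\}_3$. The toroidal map $\{4,4\}_{(b,0)}$ has group $[4,4]/((\rho_0\rho_1\rho_2\rho_1)^b=1)$, of order $8b^2$ \cite[Section 1D]{ARP}.

From group theory we need Sylow's theorems and the following textbook facts.
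\begin{itemize}
\item A group of order $60$ with more than one Sylow $5$-subgroup is $A_5$ \cite[Section 4.5]{DF}, and $\operatorname{Aut}(A_5)=S_5$.
\item The group $\mathrm{GL}_3(2)$ has order $168$, and its Sylow $7$-normalizers have order $21$.
\item The transfer homomorphism into an abelian subgroup of index $n$ sends each central element to its $n$th power.
\end{itemize}

\subsection{Reduced polyhedra and lifts}

Call $\calP$ \emph{reduced} if $C\cap C^{\rho_0}=1$. Call $\calP$ a \emph{$k$-fold lift} of a regular polyhedron $\calQ$, where $1\le k\le\infty$, if $\G(\calQ)=\G(\calP)/K$ for a normal subgroup $K\le C$ of order $k$.

\begin{lemma}\label{lem:quotient}
Let $\G$ be generated by involutions $\rho_0,\rho_1,\rho_2$ with $\rho_0\rho_2=\rho_2\rho_0$, and let $K=\langle x^d\rangle$ be normal in $\G$, with $|C:K|=d\ge2$. Then $\G$ is a string C-group if and only if $\G/K$ is one and $\s_1$ has the same order in both groups.
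\end{lemma}

\begin{proof}
If $\G$ is a string C-group, then $F\cap K\le\langle\rho_1\rangle\cap C=1$. So under either hypothesis $F$ maps isomorphically onto its image in $\G/K$, while $H/K$ is dihedral of order $2d\ge4$. Since $K\le H$, an element of $F$ lies in $H$ exactly when its image lies in $H/K$. The two intersection conditions are therefore equivalent.
\end{proof}

Thus a $k$-fold lift of a polyhedron of type $\{p,d\}$ has type $\{p,dk\}$. It has the same number of vertices, since $K\le H$.

\begin{corollary}\label{cor:reduce}
Every regular polyhedron with $v\ge3$ is a lift of a unique reduced polyhedron, and that polyhedron is finite.
\end{corollary}

\begin{proof}
The group $K=C\cap C^{\rho_0}$ is normalized by $\rho_0$ and, like every subgroup of $C$, by $H$. So it is the core of $C$. It therefore has finite index in $\G$, and it is the only normal subgroup inside $C$ with a reduced quotient. If $K=C$, then $\G/C$ is generated by the images of $\rho_0$ and $\rho_2$, which gives $2v\le4$. So $K\ne C$, and Lemma~\ref{lem:quotient} applies.
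\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\calQ$ have type $\{p,d\}$ with $d$ even. If $x^{d/2}$ is conjugate in $\G(\calQ)$ to $\rho_1$ or $\rho_2$, then $\calQ$ has no lift other than itself.
\end{lemma}

\begin{proof}
In a lift, $x^{d/2}$ is conjugate to an element of $\rho_1K$ or $\rho_2K$. All such elements are involutions, so $x^d=1$.
\end{proof}

\subsection{Conjugates of the rotation group}

\begin{lemma}\label{lem:cases}
Let $\calP$ be reduced with $q\ge3$ and $v\ge3$, where $v=b$ or $2b$ for a prime $b$. Let $M=N_\G(C)$. Then one of the following holds.
\begin{enumerate}
\item $v=2b$, and some subgroup of prime order in $C$ has exactly two conjugates.
\item $b$ is odd and $|\G:M|=b$.
\item $v=2b$ and $M=H$.
\end{enumerate}
In cases \textup{(b)} and \textup{(c)} we may further take it that $M$ is the normalizer of every subgroup of prime order in $C$, and that $C\cap C^g=1$ for all $g\notin M$; these properties are understood to be part of those two cases.
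\end{lemma}

\begin{proof}
Suppose that (a) fails, and let $D\le C$ have prime order. Then $N_\G(D)$ contains $H$, and its index is neither $1$ nor $2$. So the index is $2b$, or else it is $b$ and $b$ is odd. In particular $|N_\G(D):H|\le2$. Since $q\ge3$, the subgroup $C$ is characteristic in $H$, and hence $N_\G(D)\le M$. The reverse inclusion holds because $C$ is cyclic. Finally, if $C\cap C^g$ contains such a subgroup $D$, then $D$ and $D^g$ are subgroups of $C^g$ of equal order. So $D=D^g$ and $g\in M$.
\end{proof}

\section{Lifts of dihedra and of polyhedra with few vertices}
\label{sec:few}

\subsection{Spherical polyhedra and their Petrials}

\begin{lemma}\label{lem:sphere}
Let $\calS=\{p,d\}$ be a regular tessellation of the sphere. Consider the quotients $\G$ of $[\infty,\infty]$ in which $K=\langle x^d\rangle$ is normal of order $k$ and $\G/K=[p,d]$. They correspond bijectively to the weightings of the vertices and facets of $\calS$ by elements of $\Z_k$ such that
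\begin{enumerate}
\item the base vertex has weight $1$,
\item each symmetry of $\calS$ multiplies the weighting by a constant, and
\item the weights add up to $0$.
\end{enumerate}
If the other end of the base edge has weight $e$ and the base facet has weight $c$, then
\[ \G=[\infty,dk]/(y^d=x^{-de},\ \s_1^p=x^{dc}). \]
\end{lemma}

\begin{proof}
Realize $W=[\infty,\infty]$ as the reflection group of a hyperbolic triangle with angles $0,\pi/2,0$. The kernel $U$ of $W\to[p,d]$ acts freely, and the quotient surface $X$ is the sphere with the vertices and facet centres of $\calS$ removed. So $U/[U,U]=H_1(X)$ is generated by the positively oriented loops around the punctures, subject only to the relation that their sum is zero. The loops at the base vertex and base facet are $x^d$ and $\s_1^p$. Conjugation by an element of $W$ permutes the loops as the corresponding symmetry does, and changes all signs if that symmetry reverses orientation.

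The groups in question are the groups $W/\ker\phi$, where $\phi\colon U\to\Z_k$ is a homomorphism with $\phi(x^d)=1$ whose kernel is normal in $W$. Such a homomorphism is a weighting satisfying (a) and (c). Its kernel is normal exactly when each conjugate of $\phi$ is a multiple of $\phi$, which is (b). The stated relations hold because $y^d$ is the negatively oriented loop at the other end of the base edge. They define $\G$, since they already make $\langle x^d\rangle$ normal with quotient $[p,d]$.
\end{proof}

As $\rho_1$ and $\rho_2$ fix the base vertex, they preserve the weighting, while $\rho_0$ multiplies it by $e$. So $e^2=e^p=1$, and in particular $e=1$ when $p$ is odd. By Lemma~\ref{lem:quotient}, the lifts of $\calS$ are given by the weightings with $c=0$. For a dihedron $\{p,2\}$, we denote the lift by $\calD(p,k,e)$. Its group is $[p,2k]/(y^2=x^{-2e})$.

\begin{proposition}\label{prop:dihedra}
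Let $b$ be prime.
\begin{enumerate}
\item For odd $b$, the lifts of $\{b,2\}$ are itself and $\calD(b,b,1)$.
\item For each $k\le\infty$, the dihedron $\{2b,2\}$ has the lift $\calD(2b,k,-1)$. It has another $k$-fold lift exactly when $k$ is finite and either $b$ is odd, $b\mid k$ and $b^2\nmid k$, or $b=2$ and $4\mid k$. That lift is unique, and is given by the solution $e\neq-1$ of $e\equiv-1\pmod{k/b}$ and $e\equiv1\pmod b$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), all vertices have weight $1$, so the condition is $k\mid b$. In (b), the vertex weights alternate between $1$ and $e$, so the conditions are $b(1+e)=0$ and $e^2=1$. If $e\ne-1$, the first says that $k$ is a finite multiple of $b$ and that $e=-1+tk/b$ with $0<t<b$. The second then becomes $e\equiv1\pmod b$, that is, $t(k/b)\equiv2\pmod b$. This has one solution $t$ in the stated cases and none otherwise.
\end{proof}

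\begin{proposition}\label{prop:platonic}
The tetrahedron has one $k$-fold lift for each $k\mid4$, and the octahedron has one for each $k\mid6$. The hemi-cube has one for each $k\le\infty$ and a second for each finite even $k$, and $\{6,4\}_3$ has one for each finite odd $k$. These four polyhedra have no other lifts.
\end{proposition}

\begin{proof}
For $\calS=\{3,d\}$ we have $e=1$, so all vertices have weight $1$ and all facets have weight $c$. The only remaining condition in $\Z_k$ is
\begin{equation}\label{eq:sum}
4+4c=0\quad(d=3),\qquad 6+8c=0\quad(d=4).
\end{equation}
Taking $c=0$ gives the lifts of the tetrahedron and the octahedron.

Replacing $\rho_0$ by $\rho_0\rho_2$ does not change $x$. So the candidates for lifts of $\calS^\pi$ are the same groups, with relations that now read
\begin{equation}\label{eq:petrial}
\rho_0x^d=x^d\rho_0,\qquad (\rho_0x)^3=x^{-dc}.
\end{equation}
By Lemma~\ref{lem:quotient}, we must decide when $\s_1^4=1$ (for $d=3$) or $\s_1^6=1$ (for $d=4$). The second relation says that $xyx=\rho_0x^{-dc}$, so~\eqref{eq:xy} gives
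\begin{equation}\label{eq:square}
x\s_1^2x^{-1}=\rho_0x^{-dc-3}.
\end{equation}
For $d=3$, squaring yields $\s_1^4=x^{-3(2c+2)}$. For $d=4$, we write the right side as $(\rho_0x)x^{-4(c+1)}$, and cubing yields $\s_1^6=x^{-4(4c+3)}$. The conditions are therefore $2c+2=0$ and $4c+3=0$ respectively. Each implies~\eqref{eq:sum}, and counting their solutions in $\Z_k$ finishes the proof.
\end{proof}

\subsection{Two polyhedra with double edges}

For $p=3$ or $6$, let $F=\langle\rho_0,\rho_1\rangle$ be dihedral of order $2p$, and let it act on a four-group $V=\{1,z,\rho_2,z\rho_2\}$ so that $\rho_0$ interchanges $z$ with $z\rho_2$, and $\rho_1$ interchanges $\rho_2$ with $z\rho_2$. In $V\rtimes F$ we have $x^2=z$ and $H=V\langle\rho_1\rangle$. This is therefore the group of a flat polyhedron $\calV_p$ of type $\{p,4\}$. It equals $[p,4]/(y^2=x^2\rho_2)$, since that relation makes $\langle x^2,\rho_2\rangle$ normal. The polyhedron $\calV_3$ is the hemi-octahedron. As $z$ is conjugate to $\rho_2$, Lemma~\ref{lem:rigid} shows that $\calV_p$ has no other lift.

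\subsection{Polyhedra with group $A_5$ or $S_5$}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|l|l|}\hline
$v$ & Type & $\G$ & $\rho_0$ & $\rho_1$ & $\rho_2$\\ \hline
6 & $\{3,5\}_5$ & $A_5$ & $(25)(34)$ & $(12)(34)$ & $(23)(45)$\\
6 & $\{5,5\}_3$ & $A_5$ & $(24)(35)$ & $(12)(34)$ & $(23)(45)$\\
10 & $\{5,3\}_5$ & $A_5$ & $(24)(35)$ & $(12)(45)$ & $(23)(45)$\\ \hline
10 & $\{6,6\}$ & $S_5$ & $(24)(35)$ & $(12)$ & $(23)(45)$\\
10 & $\{4,6\}$ & $S_5$ & $(34)$ & $(23)(45)$ & $(12)$\\
10 & $\{5,6\}$ & $S_5$ & $(12)(34)$ & $(23)(45)$ & $(12)$\\ \hline
\end{tabular}
\caption{Six regular polyhedra with group $A_5$ or $S_5$.}
\label{tab:five}
\end{table}

\begin{proposition}\label{prop:five}
The regular polyhedra with $\G\cong A_5$ and $q\in\{3,5\}$, or with $\G\cong S_5$ and $q=6$, are those of Table~\ref{tab:five}. Each of the first three has exactly two other lifts, both $2$-fold. The last three have no other lifts.
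\end{proposition}

\begin{proof}
Up to conjugacy in $S_5$, the element $x$ is determined by $q$. Its centralizer in $\G$ is $C$, so exactly $q$ elements invert it. They form one $C$-class if $q$ is odd and two if $q=6$. Hence $(\rho_1,\rho_2)$ may be taken to be one of the four pairs in the table. The table then lists every involution $\rho_0\notin H$ that commutes with $\rho_2$, up to conjugation by $(45)$ when $q\neq5$; in those cases $(45)$ centralizes $H$.

Each triple generates $\G$, since $H$ is maximal. The condition $\langle\s_1\rangle\cap H=1$ is automatic when $p$ is prime. In the other two rows it holds because no non-trivial power of $\s_1$ preserves $\{4,5\}$.

In the last three rows $x^3=(45)$ is conjugate to $(12)$, so Lemma~\ref{lem:rigid} applies. Now let $\G$ be the group of a lift with $\G/K\cong A_5$ and $K\ne1$. The perfect group $A_5$ acts trivially on the cyclic group $K$, yet $\rho_1$ inverts $K$. So $K$ is central of order $2$. The abelian subgroup $K\times\langle\rho_0,\rho_2\rangle$ has index $15$, so the transfer into it, followed by projection to $K$, is the identity on $K$. Thus $\G=A_5\times\{\pm1\}$.

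It remains to attach a sign $\varepsilon_i$ to each $\rho_i$. Both entries of the type are odd, so by Lemma~\ref{lem:quotient} we get a $2$-fold lift exactly when $\varepsilon_0=\varepsilon_1\ne\varepsilon_2$. The two choices are not isomorphic, as $\rho_0\rho_1\rho_2$ has odd order in one and twice that order in the other.
\end{proof}

\section{Polyhedra with a prime number of vertices}
\label{sec:prime}

We begin with case (b) of Lemma~\ref{lem:cases}, for $v=b$ and $v=2b$ together.

\begin{proposition}\label{prop:b}
In case \textup{(b)} of Lemma~\ref{lem:cases}, we have $b=3$, and $\calP$ is $\calV_3$, $\calV_6$, the octahedron, or $\{6,4\}_3$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:two}
|C\cap M^g|\le2\qquad\text{for all } g\notin M.
\end{equation}
The cyclic group $C\cap M^g$ embeds in $M^g/C^g$, which has order $2$ or $4$. If~\eqref{eq:two} fails, then $4\mid q$ and $M/C$ is cyclic of order $4$. The square of a generator of $M/C$ is $\rho_1C$, which inverts $C$. This makes $-1$ a square modulo $q$, which is impossible when $4\mid q$.

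By~\eqref{eq:two}, $C$ permutes its other $b-1$ conjugates in orbits of length $q$ or $q/2$. Hence $q\mid2(b-1)$, and $|M|$ divides $8(b-1)$.

Let $L$ be the kernel of the action of $\G$ on the conjugates of $C$. Then $\overline\G=\G/L$ is a transitive subgroup of $S_b$ with point stabilizer $\overline M=M/L$. Suppose that it has $n>1$ Sylow $b$-subgroups. As $n$ divides $|\overline M|$, we may write $nr=8(b-1)$. From $n\equiv1\pmod b$ we get $r\le7$ and $b\mid r+8$. So $(b,n)$ is $(3,4)$, $(3,16)$, $(5,16)$ or $(7,8)$, and only the last of these satisfies $n\mid(b-1)!$. In that case $\overline M\le S_6$ has order $8$, $16$, $24$ or $48$, and each is impossible.
\begin{itemize}
\item If the order is $8$, then all but eight elements of $\overline\G$ have order $7$, so the point stabilizer $\overline M$ is normal.
\item If it is $16$, then $\overline M$ is a Sylow subgroup of $S_6$ and contains a transposition. Together with a $7$-cycle, this generates $S_7$.
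\item If it is $24$ or $48$, then $\overline M$ has a normal subgroup of order $3$ inside the image of $C$. But the normalizer in $S_6$ of any subgroup of order $3$ has order $36$.
\end{itemize}

So $\overline\G$ has a normal subgroup of order $b$, and the quotient embeds in the cyclic group $\Z_b^\times$. As $\overline\G$ is generated by involutions, it is dihedral of order $2b$. Hence $|M:L|=2$ and $z=x^2$ lies in $L$. Now~\eqref{eq:two} gives $q=4$, and so $|L|\le8$. The $b$ conjugates of $z$ are central in $L$. They generate an elementary abelian group of order at most $8$, on which $\overline\G$ acts faithfully. Thus $\mathrm{GL}_3(2)$ has a dihedral subgroup of order $2b$, which forces $b=3$.

The involution $y^2=z^{\rho_0}$ lies outside $C$, commutes with $\rho_2$, and differs from $\rho_2$. If it lies in $H$, then it must be $z\rho_2$. In that case $\G=\langle z,\rho_2\rangle\rtimes F$, so $p=v$ and $\calP=\calV_v$.

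Otherwise $z$ moves the vertex $H\rho_0$, and the base vertex has four distinct neighbours. Then $v=6$, and the edge graph is that of the octahedron. Since $H$ acts faithfully on the four neighbours and $|\G|=48$, the group $\G$ is the full octahedral group. Here $x$ is a quarter-turn about the base vertex, $\rho_2$ is the reflection fixing the base edge pointwise, and $\rho_0$ is one of the two symmetries reversing that edge. These two choices give the octahedron and its Petrial.
\end{proof}

\begin{theorem}\label{thm:prime}
The regular polyhedra with two vertices are the polyhedra $\{2,q\}$ with $2\le q\le\infty$. For an odd prime $b$, those with $b$ vertices are $\{b,2\}$, the polyhedron $\calD(b,b,1)$ of type $\{b,2b\}$, and, when $b=3$, the hemi-octahedron. All of them are flat.
\end{theorem}

\begin{proof}
Two vertices were dealt with in Section~\ref{sec:def}. For odd $b$, Lemma~\ref{lem:cases} and Proposition~\ref{prop:b} show that a reduced polyhedron is $\{b,2\}$ or $\calV_3$. The second has no other lift, so the result follows from Corollary~\ref{cor:reduce} and Proposition~\ref{prop:dihedra}(a).
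\end{proof}

\section{Polyhedra with twice a prime number of vertices}
\label{sec:twice}

Cases (a) and (c) of Lemma~\ref{lem:cases} remain. We treat them in turn and then assemble the classification.

\subsection{The bipartite case}

Two families occur here, both defined for odd primes $b$.

For the first, let $q=bk$ with $k\le\infty$, and let $A=\langle x\rangle\times\langle yx^{-1}\rangle\cong\Z_q\times\Z_b$. Let a four-group $\langle\rho_0,\rho_2\rangle$ act on $A$ so that $\rho_0$ interchanges $x$ and $y$, and $\rho_2$ inverts them. In $A\rtimes\langle\rho_0,\rho_2\rangle$, put $\rho_1=x\rho_2$. The odd powers of $\s_1$ lie outside $A\langle\rho_2\rangle$, and the even powers form $\langle yx^{-1}\rangle$, so $\langle\s_1\rangle\cap H=1$. We obtain a flat polyhedron $\calF(b,q)$ of type $\{2b,q\}$. By~\eqref{eq:xy}, its group is $[2b,q]/(xy=yx)$. The polyhedron $\calF(b,b)$ is the familiar Fermat embedding of $K_{b,b}$.

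For the second, take the affine maps of $\Z_b^2$ given by
\begin{equation}\label{eq:affine}
\rho_0\colon(s,t)\mapsto(t,s),\qquad \rho_1\colon(s,t)\mapsto(1-s,t),\qquad \rho_2\colon(s,t)\mapsto(-s,-t).
\end{equation}
Here $x\colon(s,t)\mapsto(s-1,-t)$ has order $2b$, the elements $x^2$ and $y^2$ generate the translations, and $|\G|=8b^2$. The group $F$ consists of the eight symmetries of the unit square. Elements of $H$ send $t$ to $\pm t$, so $F\cap H=\langle\rho_1\rangle$. We obtain a reduced polyhedron of type $\{4,2b\}$ with $2b$ vertices, in which $\langle x^2\rangle$ has two conjugates. The next proposition identifies it as $(\{4,4\}_{(b,0)})^{\pi\delta}$.

\begin{proposition}\label{prop:a}
In case \textup{(a)} of Lemma~\ref{lem:cases}, $b$ is odd and $\calP$ is $\calF(b,b)$ or $(\{4,4\}_{(b,0)})^{\pi\delta}$.
\end{proposition}

\begin{proof}
Let $D\le C$ have prime order and a normalizer $N$ of index $2$, so that $|N:H|=b$. Suppose that $E$ is any non-trivial subgroup of $C$ that is normal in $N$. Then $E^{\rho_0}$ is also normal in $N$, and $E^{\rho_0}\cap H$ is a normal subgroup of $H$ meeting $C$ trivially. As $q\ge3$, this intersection is trivial. Hence $N=E^{\rho_0}\rtimes H$ and $|E|=b$.

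In particular $|D|=b$ and $N=D^{\rho_0}\rtimes H$. The involutions $\rho_1$ and $\rho_2$ act on $D^{\rho_0}$ as $\pm1$, and so does $x$. The centralizer $E$ of $D^{\rho_0}$ in $C$ thus has index at most $2$ in $C$. It is normal in $N$, so it has order $b$. Therefore either $q=b$ and $x$ centralizes $D^{\rho_0}$, or $q=2b$ and $x$ acts on $D^{\rho_0}$ as $-1\ne1$. In both cases $b$ is odd. In the first, $x$ and $y$ commute, and~\eqref{eq:xy} gives $\calP=\calF(b,b)$.

In the second, $T=D\times D^{\rho_0}$ is normal of index $8$ in $\G$. With respect to its basis $x^2,y^2$, the element $\rho_0$ interchanges the coordinates, $\rho_2$ acts as $-I$, and $\rho_1=x\rho_2$ acts as $\operatorname{diag}(-1,1)$. These matrices generate a group of order $8$, so $\G/T$ acts faithfully. Each of $\s_1$ and $\rho_0\rho_2\rho_1$ acts with square $-I$. Its fourth power is therefore an element of $T$ fixed by $-I$, and is trivial. Also $\rho_2\s_1^2$ lies in $T$. Thus
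\[ (\rho_0\rho_2\rho_1)^4=(\rho_1\rho_0)^4=(\rho_2\s_1^2)^b=1 . \]
These are the relations of $\{4,4\}_{(b,0)}$ for the generators $(\rho_0\rho_2,\rho_1,\rho_0)$. As $|\G|=8b^2$, we conclude that $\calP=(\{4,4\}_{(b,0)})^{\pi\delta}$.
\end{proof}

\begin{proposition}\label{prop:alifts}
For an odd prime $b$, the lifts of $\calF(b,b)$ are the polyhedra $\calF(b,bk)$ with $k\le\infty$, and $(\{4,4\}_{(b,0)})^{\pi\delta}$ has no lift other than itself.
\end{proposition}

\begin{proof}
Each $\calF(b,bk)$ is a lift by construction. In any lift of $\calF(b,b)$, the group $K=\langle x^b\rangle=\langle y^b\rangle$ is central in $\langle x,y\rangle$ and contains $[x,y]$. So $[x,y]^b=[x^b,y]=1$. Moreover, $\rho_2$ inverts $K$ but sends $[x,y]$ to $[x^{-1},y^{-1}]=[x,y]$, so $[x,y]^2=1$. Hence $x$ and $y$ commute, and the group is a quotient of that of $\calF(b,q)$. In both groups $C$ has order $q$ and index $4b$, so they are equal.

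In~\eqref{eq:affine}, the element $y^b\colon(s,t)\mapsto(-s,t)$ is conjugate to $\rho_1$ by a translation. So $x^b$ is conjugate to $\rho_1$, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\subsection{The case of $2b$ conjugates}

\begin{proposition}\label{prop:c}
In case \textup{(c)} of Lemma~\ref{lem:cases}, $\calP$ is the tetrahedron, the hemi-cube, or a polyhedron of Table~\ref{tab:five}.
\end{proposition}

\begin{proof}
Let $\G$ act on the $4b$ right cosets of $C$. The stabilizer of $Cg$ in $C$ is $C\cap C^g$. So $x$ fixes two cosets and permutes the others in cycles of length $q$. Hence $q=m$ or $2m$, where $m\ge3$ divides $2b-1$.

First let $b=2$. If $q=6$, then $C$ is transitive on the three other vertices, so $x^3$ fixes every vertex. Its four conjugates then lie in every vertex stabilizer, and each is central in one of them. But a dihedral group does not contain four commuting involutions. So $q=3$, and $\G$ is a quotient of order $24$ of $[3,3]$ or $[4,3]$. This gives the tetrahedron or the hemi-cube.

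Now let $b$ be odd. If $q=m$, put $G=\G$. If $q=2m$, then $x$ has an odd number of cycles of even length, and we let $G$ be the subgroup of index $2$ that induces even permutations. Either way $|G|=4mb$, and $G$ contains the $2b$ conjugates of the subgroup $C_0\le C$ of order $m$.

Let $P$ be a Sylow $b$-subgroup of $G$; it has order $b$. Suppose that $P$ is normalized by a subgroup $D$ of prime order $\ell\mid m$. Since $\ell$ divides $2b-1$, it divides neither $b-1$ nor $|\G:C|=4b$. So $D$ centralizes $P$, and $D$ is conjugate to a subgroup of $C$. Then $P\le N_\G(D)$, although $|N_\G(D)|=|H|=2q$ is prime to $b$. It follows that $|N_G(P)|$ is prime to $m$, and the number $n$ of Sylow $b$-subgroups of $G$ is $m$, $2m$ or $4m$.

If $n=4m$, then all but $4m$ elements of $G$ have order $b$. But the conjugates of $C_0$ cover $2b(m-1)+1>4m$ elements. So $n$ is $m$ or $2m$, and we may write $nr=4b-2$. From $n>1$ and $n\equiv1\pmod b$ we get $r\le3$ and $b\mid r+2$. Therefore
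\[ (b,n,m)=(3,10,5)\quad\text{or}\quad(5,6,3). \]
In both cases $G$ has order $60$ and has six subgroups of order $5$, so $G\cong A_5$.

If $q=2m$, then $\G$ is $A_5\times\Z_2$ or $S_5$. As $A_5$ has no element of order $2m$, the first would make $x^m$ central, whereas $\calP$ is reduced. So $\G\cong S_5$, and $q=6$ because $S_5$ has no element of order $10$. Proposition~\ref{prop:five} now applies for either value of $q$.
\end{proof}

\subsection{The classification}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|p{5.7cm}|}\hline
$v$ & Reduced polyhedron & Type & Flat & $k$-fold lifts\\ \hline
$2b$ & dihedron & $\{2b,2\}$ & Y & one for each $k\le\infty$; a second for the $k$ in Proposition~\ref{prop:dihedra}(b)\\ \hline
$2b$, $b$ odd & $\calF(b,b)$ & $\{2b,b\}$ & Y & one for each $k\le\infty$\\
 & $(\{4,4\}_{(b,0)})^{\pi\delta}$ & $\{4,2b\}$ & N & itself only\\ \hline
4 & tetrahedron & $\{3,3\}$ & N & one for each $k\mid4$\\
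 & hemi-cube & $\{4,3\}$ & Y & one for each $k\le\infty$; a second for each finite even $k$\\ \hline
6 & octahedron & $\{3,4\}$ & N & one for each $k\mid6$\\
 & $\{6,4\}_3$ & $\{6,4\}$ & Y & one for each finite odd $k$\\
 & $\calV_6$ & $\{6,4\}$ & Y & itself only\\
 & $\{3,5\}_5$ & $\{3,5\}$ & N & itself, and two with $k=2$\\
 & $\{5,5\}_3$ & $\{5,5\}$ & N & itself, and two with $k=2$\\ \hline
10 & $\{5,3\}_5$ & $\{5,3\}$ & N & itself, and two with $k=2$\\
 & group $S_5$ & $\{4,6\}$ & N & itself only\\
 & group $S_5$ & $\{5,6\}$ & N & itself only\\
 & group $S_5$ & $\{6,6\}$ & N & itself only\\ \hline
\end{tabular}
\caption{The regular polyhedra with $2b$ vertices, for $b$ prime.}
\label{tab:main}
\end{table}

\begin{theorem}\label{thm:twice}
Let $b$ be prime. The regular polyhedra with $2b$ vertices are exactly the lifts listed in Table~\ref{tab:main}, and no two of these are isomorphic. In particular, for $b\ge7$ the only non-flat one is $(\{4,4\}_{(b,0)})^{\pi\delta}$.
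\end{theorem}

\begin{proof}
A reduced polyhedron with $q=2$ is the dihedron. One with $q\ge3$ appears in the second column by Lemma~\ref{lem:cases} and Propositions~\ref{prop:b}, \ref{prop:a} and~\ref{prop:c}. Conversely, $\langle x\rangle\cap\langle y\rangle=1$ in each of the groups in that column, so all of these polyhedra are reduced. Their lifts were found in Section~\ref{sec:few} and Proposition~\ref{prop:alifts}. By Corollary~\ref{cor:reduce}, each regular polyhedron with $2b$ vertices is a lift of exactly one of them.
\end{proof}

\subsection{Comparison with the original tables}

We close by checking that Theorems~\ref{thm:prime} and~\ref{thm:twice} give the lists in~\cite{CM}.

Consider first the non-flat polyhedra. If the kernel of the action on vertices is not contained in $C$, then it contains $\rho_1$ or $\rho_2$. Then $\langle\rho_0,\rho_2\rangle$ or $F$ is transitive on the vertices, and $\calP$ is flat. So for a non-flat polyhedron this kernel is the core of $C$, and ``reduced'' means ``vertex-faithful''. Corollary~\ref{cor:reduce} thus also provides the vertex-faithful quotient of \cite[Proposition 2.5]{CM}.

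For $v=4,6,10$, our table has ten reduced non-flat polyhedra, which are the non-flat entries of \cite[Table 1]{CM} for these $v$. Their eleven other lifts are the entries of \cite[Table 5]{CM}. Each is identified by its type and number of vertices, except for the three pairs in Proposition~\ref{prop:five}, which are separated by the order of $\rho_0\rho_1\rho_2$.

The flat polyhedra in \cite[Tables 3 and 4]{CM}, other than $\{2,q\}$, $\{b,2\}$ and the hemi-octahedron, are given by relations of four shapes. Multiplying on the left by $\s_1$, and using $\s_1\s_2^{-1}\s_1=y^2x^{-1}$ and~\eqref{eq:xy}, converts them as follows.
\[
\begin{array}{l|l|l}
\text{Value of }\s_2^{-1}\s_1 & \text{Equivalent relation} & \text{Polyhedra}\\ \hline
\s_1^{-1}\s_2^{j} & y^2=x^{j+1} & \calD(p,k,e),\text{ with } j=-2e-1\\
\s_1^{3}\s_2 & xy=yx & \calF(b,q)\\
\s_1^{-1}\rho_1\s_2^{2} & y^2=\rho_2x^2 & \calV_6\\
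\s_1^{2}\rho_1\s_2^{j} & (\rho_0x)^3=x^{j+2} & \text{lifts of }\{3,d\}^\pi,\text{ with } j=-dc-2
\end{array}
\]
In the first row, Proposition~\ref{prop:dihedra} gives the congruences for $(j+1)/2=-e$ listed in~\cite{CM}. In the last row, $2c+2=0$ gives $j=1$ or $1+q/2$, and $4c+3=0$ gives $j=1\pm k$ according as $k\equiv\pm1\pmod4$, again as listed.

Finally, the presentations in the last row are equivalent to ours. The displayed relation makes $\rho_0$ commute with $x^{j+2}$, and it gives~\eqref{eq:square} in the form $x\s_1^2x^{-1}=\rho_0x^{j-1}$. For $d=3$, the relation $\s_1^4=1$ then says that $\rho_0$ commutes with $x^{j-1}$. For $d=4$, the additional relation $\s_2^{-1}\s_1^2=\s_1^{-2}\s_2^{2k-1}$ of~\cite{CM} says that $\rho_0$ commutes with $x^{j-2}$. In both cases this amounts to $\rho_0x^d=x^d\rho_0$, the remaining relation of~\eqref{eq:petrial}.

The three polyhedra with $k=\infty$ in Table~\ref{tab:main} are not mentioned separately in \cite[Table 4]{CM}. They are the members with $q=\infty$ of the corresponding families there.

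\end{document}
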